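\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tn}[1]{\left\|#1\right\|_{\mathrm{tr}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quantum Brownian motion in an ideal gas:\\ the diffusive limit for general scattering amplitudes and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
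\maketitle

\begin{abstract}
We prove that the quantum linear Boltzmann equation for a heavy particle converges to an extended Caldeira-Leggett equation, for general scattering amplitudes, in trace norm and uniformly in time. The limit differs from the one found by earlier formal expansions. Its position-diffusion coefficient exceeds the minimum required by complete positivity for every amplitude that obeys the optical theorem, and we give the excess explicitly. The error is at most of order $m/M$ at fixed friction, and exactly of order $(m/M)^{1/3}$ at fixed low gas density. We also obtain the necessary and sufficient condition on mass ratio and friction under which the approximation holds for all states.
\end{abstract}

\section{Introduction}

\subsection{Quantum Brownian motion}

The master equation of Caldeira and Leggett \cite{CL} describes a particle of mass $M$ subject to friction at a rate $\eta$ and to momentum diffusion with coefficient $D_{pp}=\eta M/\beta$, where $\beta=1/k_{\rm B}T$. It generates a completely positive evolution only after a position-diffusion term is added, whose coefficient must obey
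\begin{equation}
D_{xx}\ge D_{xx}^{\min}=\frac{\hbar^2\beta\eta}{16M}.
\end{equation}
This term has no classical counterpart, so its value has to come from a model of the environment.

\subsection{Collisional environments}

For an ideal gas of particles of mass $m$ such a model is the quantum linear Boltzmann equation \cite{V00,H06,HV08}, which was preceded by a proposal of Di\'osi \cite{D95}. Vacchini and Hornberger \cite{VH07} expanded it formally for $m\ll M$ and a constant cross section, and found $D_{xx}=D_{xx}^{\min}$. They left open a rigorous treatment and the case of general cross sections. Their review \cite{VH09} carries out the formal expansion for general amplitudes and again arrives at the minimal value. In doing so it drops the dependence of the amplitude on the momentum of the heavy particle. Other treatments of the collisions lead to other conclusions about position diffusion \cite{D09,KC09}, see also \cite{HV10}. We do not enter that debate and take the equation of \cite{HV08,VH09} as given.

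The rigorous results known to us concern different questions. The classical heavy particle is treated in \cite{DGL}. Clark \cite{C08} studied a small mass ratio limit of a quantum semigroup with point interactions, in an infinite-temperature regime. He also proved that for hard spheres the position distribution of the quantum linear Boltzmann equation becomes Gaussian at long times \cite{C10}. Clark, De Roeck and Maes \cite{CDM} proved diffusion for lattice models with a spectral gap. It is known from this work that momentum-dependent Lindblad operators cause spatial jumps, which add to the long-time diffusion constant.

Here we determine the limit of the full statistical operator as $m/M\to0$. With
\begin{equation}
\ep=\sqrt{m/M},\qquad \omega=\frac{1}{\hbar\beta\eta},
\end{equation}
we show that the trace distance to the solution of an extended Caldeira-Leggett equation is at most $C\ep^2(1+\omega)^{2/3}$, at all times and all gas densities (Theorem~\ref{th:main}). A matching lower bound holds in a dilute gas (Theorem~\ref{th:low}). The term dropped in \cite{VH09} survives the limit. It renormalizes the mass and gives $D_{xx}=(1+\xi)D_{xx}^{\min}$, where $\xi>0$ whenever the scattering is unitary (Proposition~\ref{pr:xi}).

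Section~\ref{sec:qlbe} introduces the equation and the estimates on its kernel. In Sect.~\ref{sec:S} we derive the limit in the Schr\"odinger picture and bound the error, first for short and then for long times. Section~\ref{sec:H} obtains the lower bound in the Heisenberg picture, and Sect.~\ref{sec:C} contains the conclusions.

\section{The quantum linear Boltzmann equation}\label{sec:qlbe}

\subsection{Operator form}

Let the gas have density $n$ and Maxwell distribution $\mu_\beta$, and let $m_*$ be the reduced mass. We write the rotationally invariant scattering amplitude as a function $f(p,Q)$ of the moduli of the relative momentum and of the momentum transfer. For $\bv k$ in the plane $\bv Q^\perp$ orthogonal to $\bv Q$ we put
\[
F(\bv k,\bv Q)=f(p,Q),\qquad p=\sqrt{k^2+Q^2/4}.
\]
The equation reads \cite{HV08,VH09}
\begin{equation}\label{qlbe}
\frac{\dd\rho}{\dd t}=\frac1{\ii\hbar}\Big[\frac{\Pm^2}{2M}+H_{\rm n}(\Pm),\rho\Big]
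+\int\!\dd\bv Q\int_{\bv Q^\perp}\!\!\dd\bv p\,\Big(\mathsf L\rho\mathsf L^\dagger-\tfrac12\{\mathsf L^\dagger\mathsf L,\rho\}\Big),
\end{equation}
with
\begin{align*}
\mathsf L&=\e^{\ii\bv Q\cdot\X/\hbar}\sqrt{\frac{nm}{m_*^2Q}}\;
\mu_\beta^{1/2}\Big(\bv p+\frac m{m_*}\frac{\bv Q}2+\frac mM\Pm_\parallel\Big)\,
F\Big(\frac{m_*}m\bv p-\frac{m_*}M\Pm_\perp,\bv Q\Big),\\
H_{\rm n}(\bv P)&=-2\pi\hbar^2\frac n{m_*}\int\dd\bv p\,\mu_\beta(\bv p)\re f\Big(\Big|\frac{m_*}m\bv p-\frac{m_*}M\bv P\Big|,0\Big).
\end{align*}
The subscripts $\parallel$ and $\perp$ refer to $\bv Q$. The forward scattering term $H_{\rm n}$ is absent in \cite{VH07}, and everything below also holds without it. We make one assumption.

\medskip\noindent
\textbf{(A)} The amplitude is continuous for $p>0$, $0\le Q\le2p$, and does not vanish identically. The function $F$ is $C^3$ in $\bv k$, and for some $C,N$
\[
|\nabla_{\bv k}^jF|\le C(1+p)^N(1+p^{1-j}),\qquad j=0,\dots,3.
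\]

The factor $p^{1-j}$ allows for the usual threshold behaviour. Thus (A) covers constant and zero-range amplitudes. It also covers the exact amplitude of a bounded, compactly supported central potential without a bound state or resonance at zero energy. In that case the Lippmann-Schwinger equation expresses $f$ as a function of $p$ and $\bv k\pm\bv Q/2$ with bounded derivatives.

Collisional averages will be written as
\begin{equation}
\av{g}=\int\frac{\dd\bv Q}{Q}\int_{\bv Q^\perp}\dd\bv k\,\mu_\beta\Big(\bv k+\frac{\bv Q}2\Big)g
=\int\dd\bv p\,\mu_\beta(\bv p)\,p\int\dd\bv n\,g,
\end{equation}
where $\bv n$ is the outgoing direction. The friction rate will turn out to have its classical value
\begin{equation}\label{eta}
\eta=\frac{\beta n}{6mM}\av{Q^2|f|^2}.
\end{equation}

\subsection{Momentum representation}

We keep $m$, $\beta$ and $f$ fixed and vary $M$ and $n$, or equivalently $\ep$ and $\omega$. We measure $\Pm$ in units of $\sqrt{M/\beta}$, $\X$ in units of $\hbar\sqrt{\beta/M}$, gas momenta in units of $\sqrt{m/\beta}$ and time in units of $1/\eta$. Vectors are no longer set in bold. The Maxwell distribution becomes $\mu(P)=(2\pi)^{-3/2}\e^{-P^2/2}$, and by (\ref{eta}) the amplitude is normalized to $\av{q^2|f|^2}=6$. With $a=1+\ep^2$ define
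\begin{gather*}
\ell_{q,k}(u)=a^2|q|^{-1/2}\,\mu^{1/2}\big(a(k+q/2)+u_\parallel\big)\,F(k-u_\perp/a,q),\\
\Gamma_q(u,u')=\int_{q^\perp}\dd k\,\ell_{q,k}(u)\ell^*_{q,k}(u'),\qquad r_q(u)=\Gamma_q(u,u).
\end{gather*}
The energy shift becomes $\ep^{-2}h(\ep P)$, where $h(u)$ is a fixed multiple of $a^4\int\dd p\,\mu(ap+u)\re f(|p|,0)$. This function is smooth and radial, with polynomially bounded derivatives. Equation (\ref{qlbe}) takes the form $\dot\rho=\G_\ep\rho$, where
\begin{gather}
\G_\ep=-\tfrac{\ii\omega}2[\Pm^2,\cdot\,]+\ep^{-2}\mathcal C(\ep),\qquad
\mathcal C(s)\rho=\int\dd q\,\Big(\e^{\ii sq\cdot\X}(\Gamma_q\rho)\e^{-\ii sq\cdot\X}-\Gamma_q\rho\Big)+\Lambda\rho,\label{gen}\\
\Lambda(u,u')=\int\dd q\,\big[\Gamma_q(u,u')-\tfrac12r_q(u)-\tfrac12r_q(u')\big]-\ii\big[h(u)-h(u')\big].\notag
\end{gather}
In (\ref{gen}), $\Gamma_q$ and $\Lambda$ act by multiplying the kernel $\rho(P,P')$ by their values at $(sP,sP')$.

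Below, $\jp P=(1+P^2)^{1/2}$, and $\ep$ is smaller than some $\ep_0$ depending on $f$. The positive constants $C,c,\nu$ may change from line to line. They never depend on $\ep$, $\omega$ or $t$.

\begin{lemma}\label{lem:ker}
Let $w_q(u)=\jp u^\nu|q|^{-5/2}\exp(-|aq/2+u_\parallel|^2/4)$. Every derivative of $\Gamma_q$ of order at most five is a finite sum of terms $\int\dd x\,A_x(u)B_x^*(u')$ with $\int\dd x\,(|A_x(u)|^2+|B_x(u)|^2)\le Cw_q(u)$. In particular it is bounded by $C[w_q(u)w_q(u')]^{1/2}$.
\end{lemma}

\begin{proof}
We have $\ell_{q,k}(u)=\Omega_u(k-u_\perp/a)$ with $\Omega_u(k)=a^2|q|^{-1/2}\mu^{1/2}(a(k+q/2)+u)F(k,q)$. By Plancherel's theorem in $k$,
\[
\Gamma_q(u,u')=\int_{q^\perp}\dd x\;\e^{-\ii x\cdot(u-u')/a}\,\hat\Omega_u(x)\hat\Omega^*_{u'}(x).
\]
It therefore suffices to bound $\int\dd x\,\jp x^5|\partial_u^\alpha\hat\Omega_u|^2\le C\|\partial_u^\alpha\Omega_u\|_{H^2}\|\partial^\alpha_u\Omega_u\|_{H^3}$, with Sobolev norms in $k$. By (A),
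\[
|\nabla_k^j\partial_u^\alpha\Omega_u|\le C\jp u^\nu|q|^{-1/2}(1+p^{1-j})\,\e^{-|a(k+q/2)+u|^2/6}.
\]
We square and integrate over $k$, using $p^2\ge|k||q|$ for $j=2$ and $\int\dd k\,p^{-4}=4\pi/q^2$ for $j=3$. The product of the two norms is then at most $C\jp u^\nu|q|^{-1}(1+|q|^{-3/2})\e^{-|aq/2+u_\parallel|^2/3}$, and this is at most $Cw_q(u)$ for $\nu$ large enough.
\end{proof}

For every $j$ and $\tilde P$ the weight satisfies
\begin{gather}
w_q(u)\le C_j\jp u^{\nu+j}|q|^{-5/2}\jp q^{-j},\label{w1}\\
\jp{\tilde P}^j\jp q^jw_q(u)\mu(\tilde P)\le C_j|q|^{-5/2}\e^{-q^2/64}\mu(P)^{0.9}
\quad\text{if }|u|\le\ep|\tilde P|,\ |P-\tilde P|\le\ep|q|.\label{w2}
\end{gather}
The second bound follows from $|aq/2+u_\parallel|^2\ge q^2/8-u^2$ and the smallness of $\ep$. Since $|f|$ is bounded below on some open set, there is a spherical shell $\Sigma$ such that
\begin{equation}\label{lowrate}
r_q(u)\ge c\,\e^{-u^2}\qquad(q\in\Sigma).
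\end{equation}
Comparing the Gaussian exponents gives the detailed balance relation
\begin{equation}\label{db}
\mu(P)\,r_q(\ep P)=\mu(P+\ep q)\,r_{-q}\big(\ep(P+\ep q)\big).
\end{equation}

Let $\Phi_t$ be the minimal semigroup of $\G_\ep$ \cite{Dav}. It is completely positive and contracts the trace norm. The Hamiltonian and the loss rate are polynomially bounded functions of $\Pm$. Hence the generator of $\Phi_t$ is given by (\ref{gen}) on all $\sigma$ for which $\jp\Pm^\nu\sigma\jp\Pm^\nu$ is of trace class. For a differentiable family of such operators, Duhamel's formula gives
\begin{equation}\label{duh}
\tn{\Phi_{t-t_0}\sigma_{t_0}-\sigma_t}\le\int_{t_0}^t\dd s\,\tn{(\G_\ep-\partial_s)\sigma_s}.
\end{equation}

\section{Diffusive limit in the Schr\"odinger picture}\label{sec:S}

\subsection{Operator formulation}

We expand $\mathcal C(s)$ in $s$ at fixed $a$. Clearly $\mathcal C(0)=0$, and $\Gamma_{-q}(-u,-u')=\Gamma_q(u,u')$ implies $\mathcal C(-s)=\mathcal C(s)$. We compute the coefficient of $s^2$ for $a=1$.

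Rotational symmetry about $q$ gives $\Gamma_q(u,u')=r_q(0)[1-q\cdot(u+u')/4]$ to first order, and $\int\dd q\,r_q(0)q_iq_j=2\delta_{ij}$. The integral in (\ref{gen}) therefore contributes
\[
-\sum_j[\X_j,[\X_j,\rho]]-\tfrac\ii2\sum_j[\X_j,\{\Pm_j,\rho\}].
\]
The real part of $\Lambda$ equals $-\frac12\int\dd q\,\dd k\,|\ell(u)-\ell(u')|^2$. By isotropy, the expansion of $\Lambda$ starts with $-d(u-u')^2+\frac{\ii b}2(u^2-u'^2)$, where
\[
d=\frac16\int\dd q\,\dd k\,|\nabla\ell(0)|^2,\qquad
b=\frac13\im\int\dd q\,\dd k\,\ell^*(0)\Delta\ell(0)-\frac13\Delta h(0).
\]
The gradient is
\begin{equation}\label{grad}
\nabla\ell_{q,k}(0)=-|q|^{-1/2}\mu^{1/2}(k+q/2)\Big(\frac q4F+\nabla_kF\Big).
\end{equation}
The first term comes from the Maxwell distribution and is the one kept in \cite{VH07,VH09}. The second comes from the amplitude and is of the same order. As the two vectors are orthogonal, and after an integration by parts in $b$,
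\[
d=\tfrac1{16}+\tfrac16\av{|\nabla_kF|^2},\qquad b=\tfrac13\av{\im F^*k\cdot\nabla_kF}-\tfrac13\Delta h(0).
\]
With $\varpi=\omega-b$ the limiting generator is
\begin{equation}\label{G0}
\G_0\rho=-\tfrac{\ii\varpi}2[\Pm^2,\rho]-\sum_j\Big(\tfrac\ii2[\X_j,\{\Pm_j,\rho\}]+[\X_j,[\X_j,\rho]]+d\,[\Pm_j,[\Pm_j,\rho]]\Big).
\end{equation}
Let $\Psi_t$ be its semigroup. In the original units the limiting equation is
\begin{equation}\label{limit}
\frac{\dd\rho}{\dd t}=\frac{1-\delta M/M}{\ii\hbar}\Big[\frac{\Pm^2}{2M},\rho\Big]
-\sum_j\Big(\frac{\ii\eta}{2\hbar}[\X_j,\{\Pm_j,\rho\}]+\frac{D_{pp}}{\hbar^2}[\X_j,[\X_j,\rho]]+\frac{D_{xx}}{\hbar^2}[\Pm_j,[\Pm_j,\rho]]\Big).
\end{equation}
Here $\eta$ is given by (\ref{eta}), $D_{pp}=\eta M/\beta$, and, with $\theta$ the scattering angle,
\begin{gather}
D_{xx}=(1+\xi)D_{xx}^{\min},\qquad
\xi=\frac{16m^2}{\beta^2}\,\frac{\av{\cos^2(\theta/2)\,|\partial_pf|^2}}{\av{Q^2|f|^2}},\label{xi}\\
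\delta M=\frac{\hbar\beta n}3\Big[\av{\cos^2(\theta/2)\,p\im f^*\partial_pf}+2\pi\hbar\int\dd\bv p\,\mu_\beta(\bv p)\Big(\frac{\beta p^2}m-3\Big)\re f(p,0)\Big].
\end{gather}
The derivative $\partial_p$ is taken at fixed $Q$, and the last integral stems from $H_{\rm n}$.

\begin{theorem}\label{th:main}
Assume (A). There is $\ep_0>0$ such that for every state $\rho_0$ whose kernel is a Schwartz function there is a constant $C$ with
\begin{equation}\label{main}
\sup_{t\ge0}\tn{\Phi_t\rho_0-\Psi_t\rho_0}\le C\,\ep^2(1+\omega)^{2/3}\qquad\text{for all }\ep\le\ep_0,\ \omega>0.
\end{equation}
For an arbitrary state $\rho_0$ the left side tends to zero whenever $\ep\to0$ and $\ep^3\omega\to0$.
\end{theorem}

The second statement follows from the first by density, since both semigroups are contractions. The first is proved in Sects.~\ref{sec:ps}--\ref{sec:long}. The constants depend on $f$ only through the bounds in (A) and a lower bound on $|f|$ on an open set, so $f$ may also vary with the reduced mass.

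The proof rests on three bounds for $\R=\G_\ep-\G_0$. By translation covariance, both generators act separately on each \emph{fibre} $P\mapsto\rho(P+K,P)$. We denote this action by $\G_\ep(K)$, $\G_0(K)$ and $\R(K)$, and write $\ad_\X^\alpha$ for iterated commutators with the components of $\X$.

\begin{lemma}\label{lem:res}
(a) $\tn{\R\rho}\le C\ep^2\sum_{|\alpha|\le4}\tn{\jp\Pm^\nu(\ad_\X^\alpha\rho)\jp\Pm^\nu}$.

(b) For $|\alpha|\le5$ and $g$ in a bounded set of Schwartz functions, $|\partial_K^\alpha\R(K)g|\le C\ep^2\jp K^\nu\jp P^{-4}$.

(c) If $g$ is a polynomial times $\mu$, then $|\partial_K^\alpha\R(0)g|\le C\ep^2\mu^{0.9}$.
\end{lemma}

\begin{proof}
For general $a$, the coefficient of $s^2$ in $\mathcal C(s)$ consists of the same four terms as above. Their prefactors are Gaussian integrals that depend smoothly on $a$, so setting $a=1$ changes them by $O(\ep^2)$. This change obeys all three bounds. It remains to estimate the fourth-order Taylor remainder of $\mathcal C(\ep)$, divided by $\ep^2$.

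(a) An $s$-derivative either falls on $\Gamma_q$, $r_q$ or $h$, or produces a commutator with $q\cdot\X$. On kernels, $\ad_\X$ acts as $\ii(\nabla_P+\nabla_{P'})$. Up to unitary conjugation, each term of $\mathcal C''''(s)\rho$ is thus the kernel of some $\ad_\X^\alpha\rho$ with $|\alpha|\le4$, multiplied by a polynomial in $q,P,P'$ and by a derivative of order at most four of $\Gamma_q$, $r_q$ or $h$. Now
\[
\tn{\int\dd x\,A_x(\Pm)\,\sigma\,B_x(\Pm)^\dagger}\le\sup_P\|A_\cdot(P)\|_{L^2}\,\sup_P\|B_\cdot(P)\|_{L^2}\tn\sigma .
\]
For $\sigma$ of rank one this is the Cauchy-Schwarz inequality, and the general case follows from the singular value decomposition. Lemma~\ref{lem:ker} and (\ref{w1}) then make the $q$-integral converge, at the cost of the weights $\jp\Pm^\nu$.

(b), (c) On a fibre the gain term is $\int\dd q\,\Gamma_q(s(\tilde P+K),s\tilde P)g(\tilde P)$ with $\tilde P=P-sq$. Each $K$-derivative brings a factor $s$. A remainder $O(\ep^4)$ therefore requires only $\max(4-|\alpha|,0)$ further derivatives in $s$, so at most five derivatives fall on $\Gamma_q$. We apply Lemma~\ref{lem:ker}, together with (\ref{w1}) and $\jp P\le C\jp{\tilde P}\jp q$ for (b), and with (\ref{w2}) for (c). The terms containing $r_q$ and $h$ are estimated in the same way with $\tilde P=P$.
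\end{proof}

\subsection{The position-diffusion coefficient}

We use the original units in this subsection.

\begin{proposition}\label{pr:xi}
Under (A), $\xi=0$ if and only if $f$ depends on $Q$ alone. If $f$ obeys the optical theorem, then $\xi>0$.
\end{proposition}

\begin{proof}
The first claim follows from (\ref{xi}) and the continuity of $f$. If $f=\phi(Q)$, the optical theorem reads
\[
\im\phi(0)=\frac1{2\hbar p}\int_0^{2p}\dd Q\,Q\,|\phi(Q)|^2\qquad\text{for all }p>0.
\]
The right side tends to zero with $p$, while the left side is constant. Both therefore vanish identically, and so does $f$, contrary to (A).
\end{proof}

The minimal value is thus correct for constant amplitudes and in the Born approximation, neither of which is unitary. For unitary scattering, the limit $\ep\to0$ at fixed $\eta$ exists by Theorem~\ref{th:main} and is not the minimally extended equation, since the generators differ.

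The excess need not be small. For the zero-range amplitude $f=-a_s/(1+\ii a_sp/\hbar)$, Eq.~(\ref{xi}) gives
\[
\xi=\int_0^\infty\frac{x\,\e^{-x}\,\dd x}{(x+z)^2}\bigg/\int_0^\infty\frac{x^2\e^{-x}\,\dd x}{x+z},\qquad z=\frac{\beta\hbar^2}{2ma_s^2}.
\]
Hence $\xi\sim1/2z$ for a small scattering length, while $\xi\sim\ln(1/z)$ diverges on approaching a resonance.

As a second example, take the standard short-wavelength model for a hard sphere of radius $R$,
\[
f=-\frac R2\,\e^{-\ii QR/\hbar}+\ii pR\,\frac{J_1(QR/\hbar)}Q .
\]
As $R\to\infty$, reflection dominates $\int\dd\bv n\,Q^2|f|^2\sim2\pi R^2p^2$, because $J_1^2(x)\le C/x$. Only the diffraction term depends on $p$, and $\int_0^\infty J_1^2(x)\,\dd x/x=\frac12$ gives $\int\dd\bv n\cos^2(\theta/2)|\partial_pf|^2\sim\pi R^2/p^2$. The thermal mean of $p^3$ is $8m^2/\beta^2$ times that of $1/p$, so $\xi\to1$. In this model the forward peak drops out of the friction, as noted in \cite{VH07}, but it doubles $D_{xx}$.

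\subsection{Phase space description and short times}\label{sec:ps}

Let $\rho_t=\Psi_t\rho_0$, and let $\chi_t(K,y)=\int\dd P\,\e^{-\ii y\cdot P}\rho_t(P+K/2,P-K/2)$ be the Fourier transform of its Wigner function. By (\ref{G0}),
\begin{equation}\label{chieq}
\partial_t\chi=(\varpi K-y)\cdot\nabla_y\chi-(y^2+dK^2)\chi,
\end{equation}
with the solution
\begin{equation}\label{chi}
\chi_t(K,y)=\chi_0(K,y_t)\exp\Big(-dK^2t-\int_0^t\dd s\,y_s^2\Big),\qquad y_s=\varpi K+\e^{-s}(y-\varpi K).
\end{equation}
In particular the kernel remains a Schwartz function. We claim that for $t\le4$ and $|\alpha|\le4$
\begin{equation}\label{short}
\tn{\jp\Pm^\nu(\ad_\X^\alpha\rho_t)\jp\Pm^\nu}\le C\big(1+\min\{|\varpi|t,\,t^{-1/2}\}\big)^4 .
\end{equation}

Note first that $\Psi_t$ is bounded in the weighted trace norm. For a positive operator this norm is a moment of the momentum distribution, which $\Psi_t$ merely contracts and convolves with a Gaussian, and the general case reduces to four positive operators. Up to signs, $\ad_\X$ and $\ad_\Pm$ multiply $\chi$ by $y$ and $K$. Since $y=\e^ty_t-\varpi(\e^t-1)K$, the commutators can be moved onto $\rho_0$, which gives the bound $C(1+|\varpi|t)^4$.

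It remains to prove the bound $Ct^{-|\alpha|/2}$ when $|\varpi|t$ exceeds a fixed constant. We use the criterion for Gaussian channels \cite{HW}: in one dimension, $\chi(v)\mapsto\chi(Tv)\e^{-v\cdot Yv}$ is completely positive if $Y\ge0$ and $\det Y\ge(1-\det T)^2/16$. In (\ref{chi}) we have $\det T=\e^{-t}$ for each Cartesian direction, and for $t\le4$
\[
\int_0^t\dd s\,y_s^2\ge2c_1t\,(y^2+\varpi^2t^2K^2)
\]
with a numerical constant $c_1>0$. After removing the factor $\e^{-c_1ty^2}$ we still have $\det Y\ge c_1^2\varpi^2t^4$. This is at least $t^2/16$ if $|\varpi|t\ge1/4c_1$, so what remains is a channel. Hence
\[
\rho_t=\int\dd q\,g_t(q)\,\e^{\ii q\cdot\X}\rho_t'\,\e^{-\ii q\cdot\X},
\]
where $g_t$ is a Gaussian of variance $2c_1t$ and $\rho'_t$ is a state with bounded momentum moments. An integration by parts turns each $\ad_\X$ into a derivative of $g_t$, which costs a factor $Ct^{-1/2}$. This proves (\ref{short}).

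The two bounds cross at $t=|\varpi|^{-2/3}$. Inserting (\ref{short}) into Lemma~\ref{lem:res}(a) and (\ref{duh}) gives
\begin{equation}\label{shorterr}
\sup_{t\le4}\tn{\Phi_t\rho_0-\rho_t}\le C\ep^2(1+\omega)^{2/3}.
\end{equation}

\subsection{Relaxation of the momentum}

At long times the residual $\R\rho_t$ need not be integrable. We will remove its slow part by correctors, as is customary in the diffusion approximation of transport equations \cite{BLP}; the related perturbation theory around $K=0$ is used in \cite{CDM}. This requires inverting $\G_\ep(0)$ uniformly in $\ep$. Assumption (A) does not provide a spectral gap, since the collision rate may vanish at high energy. We use a Nash-type argument instead, following Liggett \cite{Lig}.

By (\ref{db}), $\G_\ep(0)(\mu\varphi)=\mu\mathcal A\varphi$, where $\mathcal A$ is symmetric in $L^2(\mu)$ with the Dirichlet form
\[
\E(\varphi)=\frac1{2\ep^2}\int\dd P\,\dd q\;\mu(P)r_q(\ep P)\,|\varphi(P+\ep q)-\varphi(P)|^2 .
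\]
We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and define
\[
\mathcal N(\varphi)=\E(\varphi)+\int\dd P\,|\varphi|^2\mu^{1.05},\qquad \|g\|_*=\|\jp P^2g\|_{L^2(\dd P)}.
\]
Let $v_q(u)$ be the gradient of $\Gamma_q$ in its first argument, evaluated at $(u,u)$. Then $2\re v_q=\nabla r_q$, and $|v_q|^2\le Cr_qw_q$ by the Cauchy-Schwarz inequality. Differentiating the fibre generator gives $\nabla_K\G_\ep(0)=B+V$, where, with $\tilde P=P-\ep q$,
\begin{gather*}
Bg(P)=\frac1\ep\int\dd q\,\big[v_q(\ep\tilde P)g(\tilde P)-v_q(\ep P)g(P)\big],\\
V(P)=-\ii\omega P+\frac\ii\ep\Big[\int\dd q\,\im v_q(\ep P)-\nabla h(\ep P)\Big].
\end{gather*}
The last bracket vanishes at $P=0$ by isotropy, so $|V|\le C(1+\omega)\jp P^\nu$.

\begin{lemma}\label{lem:cell}
Consider the equation $\G_\ep(0)(\mu\varphi)=g$.

(a) If $\int g=0$ and $\|g/\mu\|_3\le1$, it has a solution with $\mathcal N(\varphi)\le C$, which depends linearly on $g$ and covariantly under rotations. If $\|g/\mu\|_8\le1$, then also $\|\varphi\|_4\le C$.

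(b) If $g$ is a component of $Bg_1$ with $\|g_1/\mu\|_4\le1$, it has a solution with $\mathcal N(\varphi)\le C$.

(c) For all $\varphi$ we have $\|B(\mu\varphi)\|_*^2\le C\mathcal N(\varphi)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth probability density supported in $\Sigma$, and put $\varphi_\ep(P)=\int\dd q\,\vartheta(q)\varphi(P+\ep q)$. Both $|\nabla\varphi_\ep|^2$ and $|\varphi-\varphi_\ep|^2$ are at most $C\ep^{-2}\int_\Sigma\dd q\,|\varphi(P+\ep q)-\varphi(P)|^2$. By (\ref{lowrate}), $r_q(\ep P)\ge c\mu^{0.05}$ on $\Sigma$. The Poincar\'e inequality for the Gaussian weight $\mu^{1.05}$, applied to $\varphi_\ep$, now gives
\begin{equation}\label{poinc}
\int\dd P\,|\varphi-\bar\varphi|^2\mu^{1.05}\le C\E(\varphi),
\end{equation}
where $\bar\varphi$ is the mean with respect to that weight.

(a) Let $\e^{t\mathcal A}$ be the symmetric Markov semigroup of $\E$, taken on its maximal domain in $L^2(\mu)$. It preserves constants and contracts every $L^p(\mu)$. For bounded $\psi$ with $\int\psi\mu=0$ put $\psi_t=\e^{t\mathcal A}\psi$. H\"older's inequality with $\mu=(\mu^{1.05})^{16/17}(\mu^{0.2})^{1/17}$, together with (\ref{poinc}), yields
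\[
\|\psi_t\|_2^2\le\|\psi_t-\bar\psi_t\|_2^2\le C\,\E(\psi_t)^{16/17}\|\psi\|_\infty^{2/17}.
\]
Since $\partial_t\|\psi_t\|_2^2=-2\E(\psi_t)$, it follows that $\|\psi_t\|_2\le C(1+t)^{-8}\|\psi\|_\infty$. We apply the Riesz-Thorin theorem to $\psi\mapsto\e^{t\mathcal A}(\psi-\int\psi\mu)$, interpolating this bound with boundedness on $L^2$ and on $L^6$. For $\psi$ of mean zero this gives
\[
\|\psi_t\|_2\le C(1+t)^{-8/3}\|\psi\|_3,\qquad\|\psi_t\|_4\le C(1+t)^{-2}\|\psi\|_8 .
\]
With $\psi=g/\mu$ the solution is $\varphi=-\int_0^\infty\dd t\,\psi_t$, and $\E(\varphi)\le\|\varphi\|_2\|\psi\|_2$.

(b) By (\ref{poinc}), the functions with $\mathcal N(\phi)<\infty$ and $\bar\phi=0$ form a Hilbert space with norm $\E^{1/2}$. On this space the functional
\[
\int\dd P\,\phi^*Bg_1=\frac1\ep\int\dd P\,\dd q\,[\phi(P+\ep q)-\phi(P)]^*\,v_q(\ep P)g_1(P)
\]
is bounded by $C\E(\phi)^{1/2}\|\jp P^\nu g_1/\mu\|_2$, because $|v_q|^2\le Cr_qw_q$. The Riesz representation theorem provides a weak solution. Testing with bounded, compactly supported functions shows that it solves the equation almost everywhere.

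(c) We split
\[
B(\mu\varphi)=\varphi\,B\mu+\frac1\ep\int\dd q\,v_q(\ep\tilde P)\mu(\tilde P)\,[\varphi(\tilde P)-\varphi(P)].
\]
The mean value theorem and (\ref{w2}) give $|B\mu|\le C\mu^{0.9}$, which controls the first term. By the Cauchy-Schwarz inequality and (\ref{w2}), the square of the second is at most
\[
C\mu(P)^{0.9}\,\ep^{-2}\int\dd q\,r_q(\ep\tilde P)\mu(\tilde P)\,|\varphi(\tilde P)-\varphi(P)|^2 .
\]
Its integral against $\jp P^4$ is at most $C\E(\varphi)$.
\end{proof}

\subsection{Long times}\label{sec:long}

Put $\lambda=(\varpi^2+d)^{1/2}$ and $\kappa=\lambda K$. Then $\lambda\ge1/4$ and $1+\omega\le C\lambda$. We call a function $G(\kappa,P)$ \emph{admissible} if $\|\partial_\kappa^\gamma G(\kappa,\cdot)\|_*\le C\jp\kappa^\nu$ for $|\gamma|\le2$.

\begin{lemma}\label{lem:tr}
If $G$ is admissible and $1\le|z|\le2\re z$, the operator with fibres $\kappa^\alpha\e^{-z\kappa^2}G(\kappa,P)$ has trace norm at most $C|z|^{-|\alpha|/2}$.
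\end{lemma}

\begin{proof}
Let $\sigma$ have the fibres $\jp K^{-4}g(P)$. We use the standard factorization $\sigma=(\jp\Pm^{-2}\jp\X^{-2})(\jp\X^2\jp\Pm^2\sigma)$. The first factor is a Hilbert-Schmidt operator. The second has the fibres $(1-\Delta_K)[\jp{P+K}^2\jp K^{-4}]g(P)$, so its Hilbert-Schmidt norm is at most $C\|g\|_*$. Thus $\tn\sigma\le C\|g\|_*$. Multiplying the fibres by $\e^{-\ii\kappa\cdot x}$ is a spatial translation and preserves the trace norm.

For large $N$, the Plancherel and Cauchy-Schwarz inequalities give $\jp\kappa^{-2N}G=\int\dd x\,\e^{-\ii\kappa\cdot x}g_x(P)$ with $\int\dd x\,\|g_x\|_*\le C$. The remaining scalar factor $\jp K^4\jp\kappa^{2N}\kappa^\alpha\e^{-z\kappa^2}$ is a combination, with bounded coefficients, of terms $\kappa^\gamma\e^{-z\kappa^2}$ with $|\gamma|\ge|\alpha|$. Their Fourier transforms have $L^1$ norm at most $C|z|^{-|\gamma|/2}$.
\end{proof}

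\paragraph{The slow mode of the limiting equation.}
With $\tau=\e^{-t}$ and $y'=y-\varpi K$, Eq.~(\ref{chi}) becomes
\[
\chi_t=\e^{-\kappa^2(t-3)}\,\chi_0(K,\varpi K+\tau y')\exp\Big[-3\kappa^2-2(1-\tau)\varpi K\cdot y'-\tfrac12(1-\tau^2)y'^2\Big].
\]
Since $|\varpi K|\le|\kappa|$, the last exponent is negative definite in $(\kappa,y)$, uniformly in $\omega$ and $\tau\in[0,\frac12]$. The product of the last two factors and its $\tau$-derivative are therefore bounded in the Schwartz space. Subtracting the value at $\tau=0$, we find for $t\ge4$
\begin{equation}\label{dec}
\rho_t(P+K,P)=\e^{-\kappa^2(t-3)}\big[J(\kappa)H(\kappa,P)+\e^{-t}H_t(\kappa,P)\big].
\end{equation}
Here $J=\chi_0(K,\varpi K)$ has bounded $\kappa$-derivatives,
\[
H(\kappa,P)=\exp\big(-3\kappa^2+\tfrac32\varpi^2K^2\big)\,\mu\big(P+K/2+\ii\varpi K\big),
\]
and $H$ and $H_t$ are bounded in the Schwartz space. Direct substitution shows that $\G_0(K)H=-\kappa^2H$. Each of the two terms in (\ref{dec}) thus solves the limiting equation.

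\paragraph{Correctors.}
We seek a number $\zeta$ and functions $U_1,U_2$, homogeneous polynomials in $\kappa$ of degree one and two, such that $H^\ep=H+\ep^2(U_1+U_2)$ is an approximate eigenfunction of $\G_\ep(K)$. With $S=\ep^{-2}\R(K)H$ we have
\begin{gather}
\big[\G_\ep(K)+(1+\ep^2\zeta)\kappa^2\big]H^\ep=\ep^2E,\label{quasi}\\
E=S+\zeta\kappa^2H+\big[\G_\ep(K)+(1+\ep^2\zeta)\kappa^2\big](U_1+U_2).\notag
\end{gather}
Let $S_j$ be the term of degree $j$ in the Taylor expansion of $S$ in $\kappa$. Both generators annihilate $\mu$ at $K=0$, so $S_0=0$. The Taylor coefficients of $H$ are polynomials times $\mu$. By Lemma~\ref{lem:res}(c), those of $S_1$ and $S_2$ are at most $C\mu^{0.9}$, and hence bounded in $L^8(\mu)$ after division by $\mu$. The expansion of $E$ vanishes through second order if
\begin{align}
\G_\ep(0)U_1&=-S_1,\label{c1}\\
\G_\ep(0)U_2&=-\big(S_2+\zeta\kappa^2\mu+K\cdot VU_1\big)-K\cdot BU_1.\label{c2}
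\end{align}
Isotropy gives $\int\dd P\,S_1=0$, so Lemma~\ref{lem:cell}(a) solves (\ref{c1}), with $U_1/\mu$ bounded in $L^4(\mu)$. Again by isotropy, $\int\dd P\,(S_2+K\cdot VU_1)$ is a multiple of $\kappa^2$, and we define $\zeta$ by setting it equal to $-\zeta\kappa^2$. Since $|V|\le C\lambda\jp P^\nu$, we have $|\zeta|\le C$; we do not need $\zeta$ to be real. The bracket in (\ref{c2}) now has integral zero, and by H\"older's inequality it is bounded in $L^3(\mu)$ after division by $\mu$. Parts (a) and (b) of Lemma~\ref{lem:cell} solve (\ref{c2}).

Every coefficient $U$ of $U_1$ or $U_2$ satisfies $\mathcal N(U/\mu)\le C$, and therefore $\|\jp P^jU\|_*\le C_j$ for all $j$. The function $\kappa\mapsto\G_\ep(K)U$ obeys the following bounds in the norm $\|\cdot\|_*$.
\begin{itemize}
\item Its value at $\kappa=0$ is bounded, by (\ref{c1}), (\ref{c2}) and Lemma~\ref{lem:cell}(c).
\item Its gradient at $\kappa=0$ is $\lambda^{-1}(B+V)U$, which is bounded by Lemma~\ref{lem:cell}(c).
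\item Its derivatives of order two to five are at most $C\jp\kappa^\nu$. Two derivatives cancel the prefactor $\ep^{-2}$ of the collision term, after which Lemma~\ref{lem:ker}, (\ref{w1}) and Minkowski's inequality apply. The kinetic term is a polynomial in $\kappa$ and $P$ with bounded coefficients.
\end{itemize}
Together with Lemma~\ref{lem:res}(b) for $S$, this shows that all $\kappa$-derivatives of $E$ up to order five are at most $C\jp\kappa^\nu$ in $\|\cdot\|_*$. Taylor's formula then gives
\begin{equation}\label{E3}
E=\sum_{|\alpha|=3}\kappa^\alpha E_\alpha\qquad\text{with admissible }E_\alpha.
\end{equation}

\paragraph{End of the proof of Theorem~\ref{th:main}.}
For $t\ge4$ let $\sigma_t$ be the operator with the fibres
\[
\e^{-(1+\ep^2\zeta)\kappa^2(t-3)}JH^\ep+\e^{-t}\e^{-\kappa^2(t-3)}H_t .
\]
Lemma~\ref{lem:tr} also applies after multiplication by $\jp{P+K}^\nu\jp P^\nu$, so $\sigma_t$ lies in the domain of the generator. We bound the two resulting errors with Lemma~\ref{lem:tr}.

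First, $\sigma_t-\rho_t$ consists of the correctors, which carry a factor $\ep^2$, and of $JH$ multiplied by
\[
-\ep^2\zeta\,(t-3)\,\kappa^2\int_0^1\dd s\;\e^{-(1+s\ep^2\zeta)\kappa^2(t-3)} .
\]
The factor $\kappa^2$ compensates the growth in $t$, so $\tn{\sigma_t-\rho_t}\le C\ep^2$ for all $t\ge4$. Second, by (\ref{quasi}), (\ref{E3}) and Lemma~\ref{lem:res}(b),
\[
\tn{(\G_\ep-\partial_t)\sigma_t}\le C\ep^2\big[(t-3)^{-3/2}+\e^{-t}\big],
\]
which is integrable. By (\ref{duh}) and contractivity,
\[
\tn{\Phi_t\rho_0-\rho_t}\le\tn{\Phi_4\rho_0-\rho_4}+C\ep^2\qquad(t\ge4).
\]
Combined with (\ref{shorterr}), this proves (\ref{main}).\qed

\section{Diffusive limit in the Heisenberg picture}\label{sec:H}

The factor $\omega^{2/3}$ in (\ref{main}) arose because a wave packet spreads coherently before the gas localizes it. To show that this error is real we follow the Weyl operator $\mathsf W=\e^{-\ii(K\cdot\X+y\cdot\Pm)}$ with $|K|=1$. As the initial state we take the pure state with wave function $\mu^{1/2}(P)$. It has the thermal momentum distribution and a thermal coherence length, as required in \cite{VH07}.

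By (\ref{db}), $\mu$ is stationary for the classical equation obeyed by the diagonal of the kernel. The minimal solution therefore has diagonal at most $\mu$, and positivity gives
\begin{equation}\label{dom}
|(\Phi_t\rho_0)(P+K/2,P-K/2)|\le[\mu(P+K/2)\mu(P-K/2)]^{1/2}\le\mu(P).
\end{equation}
The same holds for $\Psi_t\rho_0$. The adjoint of the collision term multiplies $\mathsf W$, in symmetric ordering, by the function
\[
\ep^{-2}\Big[\int\dd q\,\Gamma_q(u_+,u_-)\big(\e^{-\ii\ep q\cdot y}-1\big)+\Lambda(u_+,u_-)\Big],\qquad u_\pm=\ep(P\pm K/2).
\]
The term with $\Lambda$ is $O(\jp P^\nu)$, since $\Lambda$ vanishes to second order at the origin. By Lemma~\ref{lem:ker}, replacing $\Gamma_q(u_+,u_-)$ with $r_q(0)$ costs $O(|y|\jp P^\nu)$. In view of (\ref{dom}), the expectation value $\chi^\ep_t=\operatorname{Tr}(\mathsf W\Phi_t\rho_0)$ obeys
\begin{gather}
\partial_t\chi^\ep=\omega K\cdot\nabla_y\chi^\ep-\psi_\ep(y)\chi^\ep+O(1+|y|),\label{heis}\\
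\psi_\ep(y)=\ep^{-2}\int\dd q\,r_q(0)\,(1-\cos\ep q\cdot y).\notag
\end{gather}
By (\ref{chieq}) and (\ref{dom}), $\chi_t$ obeys the same equation with $\psi_0(y)=y^2$. We integrate both along $y=-\omega Ks$ up to $t=\omega^{-2/3}$, where $\omega\ge1$. Since $\chi_0(K,0)=\e^{-1/8}$ and $\psi_\ep\ge0$,
\begin{equation}\label{diff}
(\chi_t^\ep-\chi_t)(K,-\omega Kt)=\e^{-1/8}\Big[\exp\Big(-\int_0^t\dd s\,\psi_\ep(\omega Ks)\Big)-\e^{-1/3}\Big]+O(\omega^{-1/3}).
\end{equation}
From $x^2/2-1+\cos x\ge c\min\{x^2,x^4\}$ and (\ref{lowrate}) we get
\[
\psi_\ep(y)\le(1+C\ep^2)y^2-c\min\{y^2,\ep^2y^4\}.
\]
The integral in (\ref{diff}) is thus at most $\frac13+C\ep^2-c\min\{1,\ep^2\omega^{2/3}\}$. As $\mathsf W$ is unitary,
\[
\tn{\Phi_t\rho_0-\Psi_t\rho_0}\ge c\min\{1,\ep^2\omega^{2/3}\}-C\ep^2-C\omega^{-1/3}.
\]
The first term dominates if $\ep$ is small and $\ep^2\omega$ is large. We have proved the following.

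\begin{theorem}\label{th:low}
Assume (A), and let $\rho_0$ be the pure state with wave function $\mu^{1/2}$. There are $c,C_0>0$ such that for all sufficiently small $\ep$ and all $\omega\ge C_0\ep^{-2}$
\[
\sup_{t\ge0}\tn{\Phi_t\rho_0-\Psi_t\rho_0}\ge c\min\{1,\ep^2\omega^{2/3}\}.
\]
\end{theorem}

Two consequences follow from Theorems~\ref{th:main} and~\ref{th:low}. First, by (\ref{eta}) the product $\ep^2\omega$ is independent of $M$ and proportional to $1/n$. In a gas of fixed, sufficiently low density, the error for this state is therefore exactly of order $(m/M)^{1/3}$ as $M\to\infty$.

Second, if $\ep\to0$ but $\ep^3\omega\not\to0$, then Theorem~\ref{th:low} applies along a subsequence. Hence, as $m/M\to0$, Eq.~(\ref{limit}) approximates (\ref{qlbe}) uniformly in time for every initial state if and only if
\begin{equation}\label{crit}
\Big(\frac mM\Big)^{3/2}\frac{k_{\rm B}T}{\hbar\eta}\to0 .
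\end{equation}
The left side is the distance that the Brownian particle travels at thermal speed during the collision time $m/M\eta$, divided by the thermal wavelength $\hbar\sqrt{\beta/m}$ of the gas.

\section{Conclusions}\label{sec:C}

We have settled the two questions left open in \cite{VH07}: the diffusive limit exists for general scattering amplitudes, and it holds in trace norm for all times, precisely under condition (\ref{crit}). Friction and momentum diffusion keep their classical values. The position-diffusion coefficient is given by (\ref{xi}), and unitarity forces it above the minimal value.

These are statements about Eq.~(\ref{qlbe}), whose derivation from a many-body Hamiltonian we have not addressed. The coefficients $\xi$ and $\delta M$ are singled out by the limit at fixed $\eta$, in which collisions become frequent. At fixed low density we do not claim that their effect exceeds the error of the approximation. The bound (\ref{main}) was shown to be optimal only for $\omega\ge C_0\ep^{-2}$. Its optimality at higher densities and its extension to external potentials remain open.

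\end{document}
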